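# ON THE PERFORMANCE OF PRIOR-FREE AUCTIONS: CRITICALITY AND AN OPTIMAL ONLINE SOLUTION

Claude

*Autonomous unpublished manuscript*

A prior-free auction for a digital good aims to earn, without knowing the bidders' values, a fixed fraction of the best revenue obtainable from a single price with at least two buyers. For bidders who arrive in random order and must be served on arrival, Koutsoupias and Pierrakos showed that the fraction cannot exceed $1/4$ and conjectured that $1/4$ is attainable. The best guarantee known to us is $1/4.12$. We prove the conjecture. When reciprocal bids are read as $p$-values, the benchmark becomes the reciprocal of a critical level of the Benjamini–Hochberg (BH) procedure. We propose an explicit auction which runs the BH procedure on the supercritical side of this level and divides its remaining probability between two other reference points. The same criticality phenomenon gives, for each $\varepsilon>0$, a polynomial-time offline auction whose competitive ratio is within $\varepsilon$ of the optimal value $2.428\ldots$.

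**1. Introduction.** Since the work of Goldberg, Hartline, Karlin, Saks and Wright [9], competitive analysis has been a standard approach to selling a good in unlimited supply without a prior on the bidders' values. If the values are $s_1\ge s_2\ge\cdots$, the usual benchmark is $F=\max_{k\ge2}ks_k$. An auction is $\rho$-competitive if its expected revenue is at least $F/\rho$ on every input. To keep the bidders truthful, the price offered to a bidder must not depend on that bidder's own bid.

In the offline problem, each price may depend on all the other bids. A lower bound $\lambda=2.428\ldots$ on the ratio was found in [9], and Chen, Gravin and Lu [3] proved that it is attained. Their auction is obtained from a linear program of size exponential in the number of bidders. Among efficiently computable auctions, the best ratio known to us is $3.12$ [11].

In the online problem of Koutsoupias and Pierrakos [12], the bidders arrive in random order and each price may depend only on earlier bids. They proved a lower bound of $4$ and conjectured that it is the optimal ratio. They also showed that running a $\rho$-competitive offline auction on each prefix gives ratio $2\rho$. Chen, Gravin and Lu [4] lowered the upper bound to $4.12$ by applying the theory of [3] to a modified benchmark.

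This leaves two questions. First, is the optimal online ratio equal to $4$? Second, can the optimal offline ratio be approached in polynomial time? We answer both in the affirmative.

Our approach is related to Chi's study [5] of the BH procedure [2], which is not concerned with auctions. We take from it the notion of criticality. The procedure has a critical level, determined by the steepest line from the origin that meets the distribution function of the $p$-values. Above this level it makes many rejections, and below it only a bounded number. Chi also observes that a procedure anchored at one location can miss evidence lying elsewhere, so that it pays to use several reference points. Similarly, in an auction, many small bids can be collected by the BH procedure at a supercritical level, while a few large bids need reference points of their own.

Several other ingredients are known. In auction theory the BH rule is called profit extraction [6, 13]. Randomizing a target so that the bidders are likely to agree on it is the consensus technique of [8]. Applying an offline rule to each prefix is due to [12]. The sum of marginal contributions used below also defines the Hart–Mas-Colell potential [10].

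Section 2 states the results, and Section 3 gives examples which explain what the online auction has to achieve. Section 4 constructs that auction and proves its guarantee. Section 5 treats the offline problem. Section 6 contains some remarks, and the Appendix proves the online lower bound.

We end this section with notation. A *list* $S$ is a finite multiset of nonnegative bids, written $s_1\ge s_2\ge\cdots$, with $s_k=0$ for $k>|S|$. Put
$$F(S)=\max_{k\ge2}ks_k .$$
Let $S-i$ be the list with $s_i$ removed. Its $m$th entry is $s_m$ if $m<i$ and $s_{m+1}$ if $m\ge i$. In particular, $F(S-i)\le F(S)$.

A *pricing rule* assigns to each list $A=(a_1\ge a_2\ge\cdots)$ a random price $P(A)\in[0,\infty]$, where $\infty$ means that no offer is made. A bidder buys if the price is at most the bid. The *offline revenue* of the rule is
$$y(S)=\sum_{i=1}^{|S|}E\big[P(S-i)\mathbf 1\{P(S-i)\le s_i\}\big]. \tag{1.1}$$

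In an *online auction*, the $n$ bids of an arbitrary list arrive in uniformly random order. Each bidder is offered a price, and the bid is then revealed. The price may depend on $n$, on the history and on randomization, but not on the current or later bids. Let $\mathrm{Rev}_t$ be the revenue from the first $t$ arrivals and $S_t$ their list.

**2. Main theoretical results.** To see where criticality enters, regard $p_i=1/s_i$ as $p$-values, with empirical distribution function $H_n$. At level $\alpha=n/c$, the BH procedure makes
$$R(S,c)=\max\{k\ge1: ks_k\ge c\}$$
rejections, where $\max\varnothing=0$. Charging $c/R(S,c)$ to each rejected bidder raises exactly $c$, provided there is a rejection. The empirical version of the critical value in [5] is
$$\alpha_*=\inf_{u>0}\frac{u}{H_n(u)}=\frac{n}{\max_{k\ge1}ks_k}.$$
Thus $n/F(S)$ is the critical level for making at least two rejections. Targets $c\le F(S)$ are supercritical and can be raised in full from two or more bidders. Larger targets cannot.

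The charge can be computed without the bidder's own bid. For a list $A$, set $a_0=\infty$ and
$$r(A,c)=\max\{k\ge1: ka_{k-1}\ge c\},\qquad c>0 .$$
We call $c/r(A,c)$ the *BH price* for the target $c$. The following fact is standard.

PROPOSITION 2.1. *If $i\le R=R(S,c)$, then $r(S-i,c)=R$, and bidder $i$ accepts the BH price $c/R$.*

PROOF. Let $A=S-i$. Then $a_{R-1}\ge s_R\ge c/R$. For $k>R\ge i$, we have $a_{k-1}=s_k<c/k$. Finally, $s_i\ge s_R\ge c/R$. □

Our main result is as follows.

THEOREM 2.1. *There is an explicit online auction, Auction M of Section 4, such that for every list $S$ of $n$ bids,*
$$E[\mathrm{Rev}_t]\ \ge\ \tfrac14E[F(S_t)],\qquad t=1,\ldots,n. \tag{2.1}$$
*In particular, $E[\mathrm{Rev}_n]\ge F(S)/4$.*

The auction does not use $n$ or any bound on the bids. Once the earlier bids are sorted, the $t$th price takes $O(t)$ arithmetic operations. The matching lower bound is due to [12]; we include a proof for completeness.

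THEOREM 2.2. *For every $n\ge2$, no online auction for $n$ bidders is $\rho$-competitive with $\rho<4$.*

Thus the optimal online ratio is exactly $4$ for every $n\ge2$, whether or not $n$ is known.

Next consider the offline problem. Let
$$\lambda=1+\sum_{i\ge2}\frac{(-1)^i\,i}{(i-1)(i-1)!}=2.428\ldots,$$
a constant usually quoted as $2.42$. We use the following result of [3].

THEOREM A. *For every $N\ge2$, there is a pricing rule with $y(S)\ge F(S)/\lambda$ for all lists of $N$ bids.*

THEOREM 2.3. *For every $\varepsilon>0$, there is an offline auction which, given an integer $h$, satisfies $y(S)\ge F(S)/(\lambda+\varepsilon)$ for all lists of integer bids in $[0,h]$. Its expected running time is polynomial in $|S|$ and $\log h$.*

The degree of the polynomial depends on $\varepsilon$. Theorem A is used only in the proof of Theorem 2.3.

**3. Examples.** The examples show why the online problem needs a different revenue target from the offline one.

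3.1. *Uniform $p$-values.* Let the bids be $1/U_1,\ldots,1/U_n$, with the $U_i$ i.i.d. uniform on $(0,1)$. Every price earns at most $1$ in expectation, so every pricing rule has
$$E[y(S)]\le n. \tag{3.1}$$
On the other hand, $F(S)\ge n$, and $F(S)\ge n/\alpha$ exactly when the BH procedure at level $\alpha$ makes at least two rejections. For $\alpha<1$, the number of rejections converges in distribution to a variable $\tau$ with
$$\Pr\{\tau=k\}=\frac{k^k}{k!}(1-\alpha)\alpha^ke^{-k\alpha};$$
see [7] and Theorem 2.1 of [5]. By Fatou's lemma,
$$\liminf_n\frac{E[F(S)]}{n}\ge1+\int_0^1\frac{1-(1-\alpha)(1+\alpha e^{-\alpha})}{\alpha^2}\,d\alpha=\lambda .$$
This is the lower bound of [9]. Its excess over $1$ comes entirely from subcritical levels, where only a bounded number of bids matter.

3.2. *A target that cannot be met.* Given the set of the first $t$ bidders, each of them is equally likely to have arrived last. Hence a pricing rule, used online, earns $\sum_tE[y(S_t)]/t$. On two bidders this is $y(S)/2$, so ratio $4$ requires $y(S)\ge s_2$.

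It is therefore natural to ask for $y(S)\ge\max\{s_2,F(S)/4\}$ on all lists. This is impossible. For the bids of Section 3.1, $E[s_2]=n$, and $F(S)/4>s_2$ has positive probability when $n\ge5$. The target would contradict (3.1).

3.3. *A smaller target.* Define
$$D(S)=\sum_{i=1}^{|S|}\,[F(S)-F(S-i)]. \tag{3.2}$$
We will see that $y\ge D/4$ suffices. For two bids, $D/4=s_2$, as it must. For $k\ge3$ bids equal to $1$, $D=k$, and the same is true if one of them is raised to any larger value.

The gain appears when several ranks compete for the maximum in $F$. For example, if $s_k=1/k$ for $k\le n$, where $n\ge3$, then $D/4=1/(2n)$, while $\max\{s_2,F/4\}=1/2$.

**4. A multi-reference point auction.** Given the list $A$ of the other bids, define
$$L(A)=\max_{k\ge3}ka_{k-1}. \tag{4.1}$$
This is the largest target that three or more bidders could meet if the current bidder were willing to pay any price. Since $k-1\ge2k/3$ for $k\ge3$,
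$$\tfrac23L(A)\le F(A)\le L(A). \tag{4.2}$$

4.1. *Description.* Let $A$ be the list of earlier bids and write $L=L(A)$. Auction M selects at most one of the following offers, with the stated probabilities.

1. *Record price.* If $a_1>0$ and $a_1\ge L/2$, offer $a_1$ with probability $1-F(A)/(2a_1)$.
2. *High price.* If $a_1<L/2$, offer $3L/5$ with probability $5/12$.
3. *BH price.* If $a_1<3L/5$, draw a target $c$ with sub-probability density $1/(2c)$ on $[L/3,L]$, and offer $c/r(A,c)$. This offer has total probability $(\log3)/2$.

With the remaining probability, no offer is made.

4.2. *Some justifications.* The record price serves lists whose benchmark comes from the top two bids. Its probability drops below $1$ as the lower bids become competitive, which is what the target $D/4$ permits.

The BH price serves lists with many comparable bids. Each bidder sees a slightly different list, and hence a different estimate $L$ of the critical target. Spreading $c$ over a window ensures that all the windows share an interval of supercritical targets.

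Neither offer is enough for a list with one very large bid and many small ones. Each small bidder sees the large bid and is offered almost nothing else. The large bidder, however, sees only small bids, and the high price collects the required revenue from that bidder alone.

4.3. *Theoretical properties.* We first check that the offers fit together.

PROPOSITION 4.1. *For every $A$, the probabilities in Section 4.1 are nonnegative and sum to at most $1$.*

PROOF. When the record price is used, $F(A)\le L\le2a_1$ by (4.2), so its probability lies in $[0,1]$. If $a_1\ge3L/5$, no other offer is used.

For the other cases, note that $(\log3)/2=0.549\ldots<5/9$. If $a_1<L/2$, the total is less than $5/12+5/9<1$. If $L/2\le a_1<3L/5$, then by (4.2),
$$\frac{F(A)}{2a_1}>\frac{2L/3}{6L/5}=\frac59 ,$$
and the total is less than $4/9+5/9=1$. □

The next result contains the main estimate.

PROPOSITION 4.2. *The pricing rule of Auction M satisfies $y(S)\ge D(S)/4$ for every list $S$.*

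PROOF. Write $F=F(S)$ and $G=\max_{k\ge3}ks_k$, so that $F=\max\{2s_2,G\}$. If $F=0$, then $D(S)=0$, so assume $F>0$.

For $A=S-i$, the $k$th term of (4.1) is $ks_k$ if $k>i$. If $3\le k\le i$, it is $ks_{k-1}$, which lies between $ks_k$ and $3F/2$. Therefore
$$L(S-1)=G,\qquad G\le L(S-i)\le\tfrac32F\quad\text{for all }i. \tag{4.3}$$

*Case 1: $2s_2\ge G$.* Removing a bid $s_i$ with $i\ge3$ leaves $F=2s_2$ unchanged. Since the benchmark does not involve the first entry of a list, $F(S-1)=F(S-2)$. Hence
$$D(S)=2\,[2s_2-F(S-1)].$$
Bidder 1 sees $A=S-1$, for which $a_1=s_2>0$ and $L(A)=G\le2a_1$. The record price $s_2$ is offered with probability $1-F(S-1)/(2s_2)$, and it is accepted. Thus
$$y(S)\ge s_2-\tfrac12F(S-1)=\tfrac14D(S).$$

*Case 2: $2s_2<G$.* Now $F=ks_k$ for some $k\ge3$. If $i>k$, then $F(S-i)=F$. If $i\le k$, then $S-i$ has at least $k-1\ge2$ bids of size $s_k$ or more, so $F(S-i)\ge F-s_k$. Hence $D(S)\le ks_k=F$, and it suffices to show $y(S)\ge F/4$.

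Suppose first that $s_1\ge3F/5$. Bidder 1 sees $A=S-1$, with $L(A)=F>2a_1$. The high price $3F/5$ is offered with probability $5/12$, and it is accepted. So $y(S)\ge F/4$.

Suppose instead that $s_1<3F/5$. By (4.3), each list $A=S-i$ satisfies
$$a_1\le s_1<\tfrac35L(A),\qquad [F/2,F]\subset[L(A)/3,L(A)].$$
Thus every bidder is offered the BH price with target density $1/(2c)$ on $[F/2,F]$. For these targets, $R(S,c)\ge k$. By Proposition 2.1,
$$y(S)\ge\int_{F/2}^{F}\ \sum_{i=1}^{R(S,c)}\frac{c}{R(S,c)}\,\frac{dc}{2c}=\frac F4. \qquad\square$$

PROOF OF THEOREM 2.1. Condition on the set of the first $t$ bidders. The last of them to arrive is uniformly distributed on this set, and the price depends only on the list of the other $t-1$ bids. By (1.1), the conditional expected payment at time $t$ is $y(S_t)/t$. By (3.2), the conditional expectation of $F(S_t)-F(S_{t-1})$ is $D(S_t)/t$. Proposition 4.2 gives
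$$E[\mathrm{Rev}_t-\mathrm{Rev}_{t-1}]\ \ge\ \tfrac14E[F(S_t)-F(S_{t-1})].$$
Since $F(S_0)=0$, summation yields (2.1). □

**5. A polynomial-time offline auction.** Section 3.1 suggests splitting a list in two. The lower bids should matter only through their critical target, which the BH procedure can collect almost in full. Larger targets involve only a bounded number of top bids. We therefore apply Theorem A to a list of constant length, in which dummy bids represent the lower bids.

5.1. *Description.* Fix an integer $M\ge7$, and put $\eta=1+M^{-2}$ and $\omega=\eta^M<2$. Draw independent uniform integers $t\in\{3,\ldots,M^4+2\}$ and $u\in\{0,\ldots,M-1\}$. Set
$$K=M^t,\qquad N=KM,\qquad \Gamma=\{\eta^{u+Mk}:k\in\mathbb Z\}.$$

Let $V=\{1,\eta,\ldots,\eta^{m}\}$, where $m$ is the least integer with $\eta^m\ge2MNh$. Compute a pricing rule $Q$ for lists of $N$ bids in $V$, with prices in $V\cup\{\infty\}$, whose revenue is at least $F/\lambda$ on every such list.

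Such a rule exists by Theorem A, because rounding each price up to $V\cup\{\infty\}$ does not reduce the revenue from bids in $V$. It is found by a linear program whose variables are the probabilities of the prices, maximizing the guaranteed fraction of $F$. The program has size polynomial in $|V|^N$. For fixed $M$, this is polynomial in $\log h$.

A bidder facing the other bids $A$ is priced as follows.

STEP 1. Let $c$ be the largest point of $\Gamma$ not exceeding
$$\hat G(A)=\max\Big\{1/M,\ \max_{k\ge K}ka_{k-1}\Big\}.$$

STEP 2. Keep the bids in $A$ that exceed $\omega c/K$, and round them down to $(c/N)V$. Add dummy bids equal to $c/N$ until the list has $N-1$ entries.

STEP 3. Draw a price for this list from $Q$, scaled by $c/N$. If the price exceeds $c/N$, offer it. If it equals $c/N$, offer the BH price $c/r(A,c)$ instead.

In Step 2, at most $K-2$ bids are kept, since $a_{K-1}\le\hat G(A)/K<\omega c/K$. They are within the range of the grid, since $c\ge1/(2M)$. All the steps take polynomial time.

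5.2. *Theoretical properties.*

PROOF OF THEOREM 2.3. Write $F=F(S)$. We may assume $F>0$, so that $F\ge2$. For $k\ge2$, put
$$G_k=\max\Big\{1/M,\ \max_{\ell\ge k}\ell s_\ell\Big\}.$$
This sequence is nonincreasing, and $G_2=F$. As in (4.3), using $K/(K-1)\le\eta$ and $K-1\ge K/M$,
$$\hat G(S-i)=G_K\ \ \text{for } i<K,\qquad G_K\le\hat G(S-i)\le\eta G_{K/M}\ \ \text{for all } i. \tag{5.1}$$

*The top bids.* Fix $t$ and $u$, and let $c$ be the largest point of $\Gamma$ not exceeding $G_K$. Let $j$ be the number of bids exceeding $\omega c/K$. Since $s_K\le G_K/K<\omega c/K$, we have $j<K$. By (5.1), the top $j$ bidders all obtain this $c$ in Step 1.

Let $T$ consist of their rounded bids and $N-j$ dummies. We claim that
$$F(T)\ge F/\omega. \tag{5.2}$$
Always $F(T)\ge N\cdot c/N=c$, which proves the claim if $F<\omega c$. Otherwise $F>G_K$, so $F=ks_k$ for some $k<K$. Then $s_k>\omega c/K$, the top $k$ bids are kept, and $F(T)\ge F/\eta$.

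Let $\phi$ be the probability that the scaled rule $Q$, applied to $T$, offers $c/N$ to a given dummy. The dummies pay $(N-j)c\phi/N$ in expectation. Each of the top $j$ bidders forms the list $T-i$ in Step 2, and the substitution in Step 3 loses at most $c/N$ on that bidder. By (5.2), their total expected payment is at least
$$\frac{F}{\omega\lambda}-\frac{(N-j)c\phi}{N}-\frac{jc}{N}. \tag{5.3}$$
If $G_K\le F/M$, then (5.3) is at least $F/(\omega\lambda)-c\ge F/(\omega\lambda)-F/M$.

*The lower bids.* Let $\mathcal E$ be the event that all the bidders obtain the same $c$ in Step 1 and $R=R(S,c)\ge N$. On $\mathcal E$, each of the bidders $j+1,\ldots,R$ forms in Step 2 the list $T$ with one dummy removed. By Proposition 2.1, each pays $c/R$ with probability at least $\phi$. Together they pay at least
$$c\phi(1-j/R)\ge c\phi-jc/N .$$
Add this to (5.3), and use $j/N<1/M$ and $c\le F$. Whenever $\mathcal E$ occurs or $G_K\le F/M$, the conditional expected revenue is at least
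$$\Big(\frac1{\omega\lambda}-\frac2M\Big)F. \tag{5.4}$$

*The exceptional event.* It remains to bound the probability that $G_K>F/M$ and $\mathcal E$ fails. The numbers
$$\ell_t=\log\max\{G_{M^t},F/(2M)\}$$
are nonincreasing in $t$ and lie in an interval of length $\log(2M)$. Call $t$ *steep* if $\ell_{t-1}-\ell_{t+1}>\log\eta$. Since $\log\eta\ge1/(2M^2)$, at most $4M^2\log(2M)\le4M^3$ values of $t$ are steep. They have total probability at most $4/M$.

Suppose $t$ is not steep and $G_K>F/M$. Then $\ell_{t+1}>\log(F/(2M))$, and consequently
$$G_N>F/(2M)\ge1/M,\qquad G_{K/M}\le\eta G_N .$$
By (5.1), all the estimates $\hat G(S-i)$ lie in $[G_N,\eta^2G_N]$. The interval $(G_N,\eta^2G_N]$ contains two integer powers of $\eta$. With probability at least $1-2/M$ over $u$, neither belongs to $\Gamma$.

In that case all the bidders obtain the same $c$, and $c\le G_N$. Since $G_N>1/M$, some $\ell\ge N$ has $\ell s_\ell\ge c$. Thus $\mathcal E$ occurs.

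The exceptional event therefore has probability at most $6/M$. Since revenue is nonnegative, (5.4) gives
$$y(S)\ge\Big(1-\frac6M\Big)\Big(\frac1{\omega\lambda}-\frac2M\Big)F .$$
The coefficient of $F$ tends to $1/\lambda$ as $M\to\infty$. □

**6. Discussion.** The benchmark for digital goods is a critical value of the BH procedure, and its behavior on the two sides of that value suggests how to set prices. Revenue held by many bidders can be collected at a supercritical level. Revenue held by a few bidders must be sought at separate reference points. Online, three offers suffice for the optimal ratio, once each prefix is asked only for its marginal contributions to the benchmark.

Several questions remain. Koutsoupias and Pierrakos [12] also conjectured that a particular deterministic auction, which offers the best price for the bids seen so far, is $4$-competitive. Theorem 2.1 determines the optimal ratio but does not settle that conjecture. Nor does it settle the related conjecture that the random sampling auction is $4$-competitive, for which [1] gives $4.68$.

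Theorem 2.3 is a statement about complexity. Its linear program is far too large for practical use. It would be interesting to find an explicit offline auction with ratio $\lambda$, perhaps from the subcritical distribution in Section 3.1.

## APPENDIX: THE ONLINE LOWER BOUND

PROOF OF THEOREM 2.2. Fix $h,K>1$. Take $n-2$ zero bids and two positive bids $x,z$, weighted by the symmetric integrable function
$$g(x,z)=\frac{x\wedge z}{x^2z^2}\,\mathbf 1\{1\le x\wedge z\le h,\ \ x\vee z\le K(x\wedge z)\}.$$
The benchmark is $2(x\wedge z)$, and
$$\iint2(x\wedge z)\,g\,dx\,dz=4\int_1^h\!\int_x^{Kx}\frac{dz}{z^2}\,dx=4(1-1/K)\log h. \tag{A.1}$$

Condition on the arrival order and on the auction's randomization. By symmetry, we may take $x$ to be the earlier positive bid. The first of the two bidders then faces a fixed price, and the second faces a price depending only on $x$.

For the first bidder,
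$$\int g(x,z)\,dz\le\int_{x/K}^x\frac{dz}{x^2z}+\int_x^\infty\frac{dz}{xz^2}=\frac{1+\log K}{x^2}.$$
Hence any price earns weighted revenue at most $1+\log K$.

For the second bidder, let the price be $p>0$. If $p\ge x$, then $p\int_p^\infty g(x,z)\,dz\le1/x$. If $p<x$, then
$$p\int_p^\infty g(x,z)\,dz\le\frac1x\cdot\frac px\Big(1+\log\frac xp\Big)\le\frac1x .$$
Since $x\in[1,hK]$, the weighted revenue is at most $\log(hK)$.

By (A.1), a $\rho$-competitive auction must satisfy
$$4(1-1/K)\log h\le\rho\,(1+2\log K+\log h).$$
Letting $h\to\infty$ and then $K\to\infty$ gives $\rho\ge4$. □
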